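\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,textwidth=155mm,textheight=235mm]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\D}{\mathbb D}
\newcommand{\Pn}{\mathcal P_n}\newcommand{\Om}{\Omega}
\newcommand{\Sc}{\mathcal S}\newcommand{\En}{\mathcal E}
\DeclareMathOperator{\cp}{cap}\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}\DeclareMathOperator{\supp}{supp}
\title[The inradius of lemniscates with zeros on a continuum]{From $1/n$ to the integral means spectrum: the inradius of polynomial lemniscates with zeros on a continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
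\begin{abstract}
If a monic polynomial $p$ of degree $n$ has its zeros in the unit disk, then $\{|p|<1\}$ contains a disk of radius about $\pi/(2n)$. We show that the order $1/n$ fails for general continua of capacity one, and we find the law that replaces it. When the zeros lie on an arbitrary continuum of capacity $1-\eta$, the optimal radius is $(\eta+1/n)^{\gamma+o(1)}$. Here $1/\gamma$ is the root of $B(-t)=1-t$, and $B$ is the universal integral means spectrum of conformal maps; in particular $\gamma>1$. Letting $n\to\infty$ gives the sharp exponent in a 1973 theorem of Erd\H os and Netanyahu. For zeros in $[-2,2]$ we prove that the optimal radius is asymptotic to $2\pi\log\log n/(n\log n)$.
\end{abstract}
\maketitle

\section{Introduction}
For a compact set $K\subset\C$, write $\Pn(K)$ for the monic polynomials of degree $n$ with all zeros in $K$, and put
\[
 \Om_p=\{|p|<1\},\qquad
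 \rho(p)=\sup\{r:D(a,r)\subset\Om_p\text{ for some }a\},\qquad
 R_n(K)=\inf_{p\in\Pn(K)}\rho(p).
\]
The disks $D(a,r)$ are open, $\D=D(0,1)$, and $\cp$ denotes logarithmic capacity. A continuum is a compact connected set.

\emph{Historical context and attribution.}
The estimation of $R_n(\overline\D)$ is Problem~3 of Erd\H os, Herzog, and Piranian~\cite{EHP}. Pommerenke~\cite{Pom61} obtained a lower bound of order $n^{-2}$, and Krishnapur, Lundberg, and Ramachandran~\cite{KLR} one of order $1/(n\sqrt{\log n})$. The order $1/n$ came from a product argument of Price, Sothanaphan, and Bloom, recorded in~\cite[Section~2]{GQ}. Geng and Qiu~\cite{GQ} then proved that $nR_n(\overline\D)\to\pi/2$.

The disk is one example at the critical capacity, which is $1$. Below this value, Erd\H os and Netanyahu~\cite{EN} proved that for a continuum of capacity $1-\eta$ the numbers $R_n(K)$ have a positive lower bound depending only on $\eta$. Above it, the minimal area of $\Om_p$, and hence $R_n(K)$, decays exponentially, as shown by Ghosh and Ramachandran~\cite{GR}. For the interval $[-2,2]$, which has capacity $1$, the Chebyshev polynomials give $R_n=O(1/n)$, while Pommerenke~\cite{Pom61} showed that $\Om_p$ always contains a real segment of length $cn^{-4}$. We know of no earlier determination of the rate in the Erd\H os--Netanyahu theorem, or of the order of $R_n$ for general continua of capacity one or for the interval.

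The answer involves a basic object of geometric function theory. Let $\Sc$ be the class of univalent functions on $\D$ with $f(0)=0$ and $f'(0)=1$. The universal integral means spectrum~\cite{Pom92,Mak} is
\[
 B(t)=\sup_{f\in\Sc}\ \limsup_{s\uparrow1}
 \frac{\log\int_0^{2\pi}|f'(se^{i\theta})|^t\,d\theta}{\log(1/(1-s))}.
\]
It is finite, convex, and nonnegative, and $B(0)=0$. There is therefore exactly one $\tau\in(0,1]$ with
\begin{equation}\label{eq:tau}
 B(-\tau)=1-\tau,\qquad\text{and we set}\qquad\gamma=1/\tau.
\end{equation}

\begin{theorem}\label{thm:main}
For $n\ge1$ and $0\le\eta\le1/2$, let $R(n,\eta)$ be the infimum of $R_n(K)$ over all continua of capacity $1-\eta$, and put $\delta=\eta+1/n$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There are an absolute constant $C$ and, for each $\varepsilon>0$, a constant $c_\varepsilon>0$ such that
\[
 c_\varepsilon\,\delta^{\gamma+\varepsilon}\le R(n,\eta)\le C\bigl(\delta\log^3(3/\delta)\bigr)^{\gamma}.
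\]
\item There is a single continuum $K$ of capacity one with
\[
 \liminf_{n\to\infty}\frac{\log R_n(K)}{\log n}=-\gamma.
\]
\end{enumerate}
\end{theorem}

Thus the optimal radius at capacity one is $n^{-\gamma+o(1)}$, and the optimal Erd\H os--Netanyahu radius is $\eta^{\gamma+o(1)}$. It is classical that $B(-1)>0$~\cite[Chapter~8]{Pom92}, so $\gamma>1$: the inverse-degree law fails by a power of $n$. Convexity gives $1-\tau\le\tau B(-1)$, that is, $\gamma\le1+B(-1)$. The bound $B(-1)\le0.403$ of Hedenmalm and Shimorin~\cite{HS} therefore yields $\gamma\le1.403$, and the bound $B(-1)<1/4$ in the recent preprint~\cite{OAI} yields $\gamma<5/4$. The numerical value of $\gamma$ is not determined here. Finding it is the same problem as solving~\eqref{eq:tau}.

The inverse-degree law already fails for the interval, where we obtain the exact asymptotics.

\begin{theorem}\label{thm:interval}
As $n\to\infty$,
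\[
 R_n([-2,2])\sim2\pi\,\frac{\log\log n}{n\log n}.
\]
\end{theorem}

We also prove an inequality for all compact sets, with a near converse for all subsets of the line. For $y>0$ put
\[
 k_y(z)=\tfrac12\log(|z|^2+y^2),\qquad
 \En_K(y)=\max_\mu\iint k_y(z-\zeta)\,d\mu(z)\,d\mu(\zeta),
\]
where $\mu$ ranges over the probability measures on $K$.

\begin{theorem}\label{thm:energy}
For every nonempty compact $K\subset\C$, every $n\ge1$, and every $y>0$,
\begin{equation}\label{eq:energy}
 R_n(K)\ge y\min\{1,e^{-n\En_K(y)}\}.
\end{equation}
If $K\subset\R$ has diameter $\Delta$ and $(n-1)\En_K(y)\ge\log((\Delta+y)/y^2)$, then $R_n(K)\le4y$.
\end{theorem}

In particular, if $K\subset\R$ and $\En_K(y)=y^{t+o(1)}$ as $y\to0$, with $t>0$, then $R_n(K)=n^{-1/t+o(1)}$.

The lower bounds start from a weighted form of the variance disk in~\cite[Lemma~3.1]{GQ}. It turns one small value of $\prod_j(|z-z_j|^2+y^2)$ into an inscribed disk of radius $y$. After averaging over the zeros, it remains to estimate the capacity of a neighborhood of $K$. This is controlled by the area of the set on which the Riemann map has small conformal radius.

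The upper bound uses the same set in the opposite direction. At many points of small conformal radius we attach a slit to the continuum and place a mass at its tip. A slit of conformal height $h$ increases $\log\cp$ by at most $h^2/4$, whereas the mass lifts the potential by $h^2/3$ away from the tips. The surplus survives the rounding of the measure to $n$ unit masses. On the interval the two endpoints act as the tips. They contribute equally at every scale, which produces the factor $\log n$.

We write $U^\mu(z)=\int\log|z-\zeta|\,d\mu(\zeta)$ and $K_r=\{z:\dist(z,K)\le r\}$. Positive constants $c,C$ may change from line to line, and are absolute unless a dependence is indicated. Standard facts on potentials and univalent functions can be found in~\cite{Ran,Pom92}.

\section{The weighted variance disk and regularized energy}\label{sec:energy}

\begin{lemma}[Weighted variance disk]\label{lem:disk}
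Let $p(z)=\prod_{j=1}^n(z-z_j)$ and $y>0$. If $\sum_jk_y(z-z_j)\le0$ for some $z\in\C$, then $\rho(p)\ge y$.
\end{lemma}
\begin{proof}
Let $a$ minimize the sum, and put $s_j=(|a-z_j|^2+y^2)^{-1}$. Then $\prod_js_j\ge1$, and the vanishing of the gradient gives $\sum_js_j(a-z_j)=0$. For $|\zeta|<y$,
\[
 \sum_js_j|a+\zeta-z_j|^2=\sum_js_j\bigl(|a-z_j|^2+|\zeta|^2\bigr)<n.
\]
By the arithmetic--geometric mean inequality, $|p(a+\zeta)|^2\prod_js_j<1$. Hence $D(a,y)\subset\Om_p$.
\end{proof}

Suppose that the zeros are real. Then $|p(x+iy)|$ increases strictly with $y\ge0$, and $\Om_p$ lies in the strip $|\Im z|<Y$, where $Y$ is defined by $\min_{x\in\R}|p(x+iY)|=1$. Lemma~\ref{lem:disk} gives $\rho(p)=Y$, so
\begin{equation}\label{eq:height}
 \rho(p)\le y\quad\Longleftrightarrow\quad|p(x+iy)|\ge1\text{ for all }x\in\R.
\end{equation}
This description for real zeros is due to Pommerenke; see~\cite[Section~2]{DP}. Up to a factor $4$, it suffices to test the condition above the zeros.

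\begin{lemma}[Testing above the zeros]\label{lem:test}
If $p$ is monic with real zeros and $Y=\rho(p)$, then $|p(x_j+iY/4)|<1$ for some zero $x_j$.
\end{lemma}
\begin{proof}
Choose a real $a$ with $|p(a+iY)|=1$, and put $d_j=(x_j-a)/Y$, $s_j=(1+d_j^2)^{-1}$, and $S=\sum_js_j$. Since $a$ minimizes $\log|p(x+iY)|$, the first two derivatives give $\sum_js_jd_j=0$ and $\sum_js_j^2(1-d_j^2)\ge0$. Let $d$ be one of the $d_j$ of least modulus, so that $|d|\le1$, and let $z=d+i/4$. Then
\[
 |p(a+Yz)|^2=\prod_j(1+t_j),\qquad t_j=s_j(|z|^2-1-2dd_j),\qquad\sum_jt_j=(|z|^2-1)S.
\]
If $|z|<1$, the product is less than $1$. Otherwise $d_j^2\ge d^2\ge15/16$ and $0\le|z|^2-1\le1/16$. It follows that $-1<t_j\le2$ and $|t_j|\ge\frac32s_j|d_j|$, whence $t_j^2\ge\frac94\cdot\frac{15}{31}s_j\ge s_j$. Since $\log(1+t)\le t-t^2/6$ on $(-1,2]$, we obtain $\sum_j\log(1+t_j)\le S/16-S/6<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
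Let $t\le y$ be the right side of~\eqref{eq:energy}, and let $z_1,\dots,z_n\in K$. Treating the diagonal terms separately gives
\[
 \sum_{i,j}k_t(z_i-z_j)\le\sum_{i,j}k_y(z_i-z_j)+n\log(t/y)\le n^2\En_K(y)+n\log(t/y)\le0.
\]
Lemma~\ref{lem:disk} therefore applies with radius $t$ and $z=z_i$ for some $i$.

Now let $K\subset\R$. Choose $x_1,\dots,x_n\in K$ to maximize $\sum_{j,m}k_y(x_j-x_m)$, let $p$ have these zeros, and put $u(x)=\log|p(x+iy)|=\sum_mk_y(x-x_m)$. Comparison with independent samples from an extremal measure shows that the maximum is at least $n\log y+n(n-1)\En_K(y)$. Thus $u(x_l)\ge\log y+(n-1)\En_K(y)$ for some $l$. Replacing $x_j$ by $x_l$ cannot increase the double sum, so
\[
 u(x_j)-\log y\ge u(x_l)-k_y(x_l-x_j)\ge u(x_l)-\log(\Delta+y).
\]
The hypothesis gives $u(x_j)\ge0$ for every $j$, and Lemma~\ref{lem:test} gives $\rho(p)<4y$.
\end{proof}

\begin{lemma}[Energy and neighborhoods]\label{lem:average}
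For every nonempty compact $K$ and $y>0$,
\[
 \En_K(y)\le\int_0^\infty\log\cp(K_{sy})\,\frac{2s\,ds}{(1+s^2)^2}.
\]
\end{lemma}
\begin{proof}
We have
\[
 k_y(z)=\int_0^\infty\log\max\{|z|,sy\}\,\frac{2s\,ds}{(1+s^2)^2},
\]
because the two sides have the same derivative in $|z|$ and both equal $\log|z|+o(1)$ at infinity. Let $\sigma_r$ be the uniform probability measure on $|z|=r$. The function $\log\max\{|z|,r\}=U^{\sigma_r}(z)$ is subharmonic, so it is at most its convolution with $\sigma_r$. For a probability measure $\mu$ on $K$, put $\nu=\mu*\sigma_r$. Then $\nu$ is supported on $K_r$, and
\[
 \iint\log\max\{|z-\zeta|,r\}\,d\mu\,d\mu\le\iint\log|z-\zeta|\,d\nu\,d\nu\le\log\cp(K_r).\qedhere
\]
\end{proof}

For example, a convex set of capacity one that contains a disk of radius $r_0$ satisfies $\cp(K_r)\le1+r/r_0$. Hence $\En_K(y)\le\pi y/(2r_0)$ and $R_n(K)\ge2r_0/(\pi en)$. The inverse-degree lower bound thus holds for all convex bodies.

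\section{Small conformal radius and the integral means spectrum}\label{sec:spectrum}
We give $\Sc$ the topology of locally uniform convergence, in which it is compact and metrizable. For $f\in\Sc$ and $r>0$, define
\[
 \kappa_f(w)=(1-|w|^2)|f'(w)|,\qquad a_f(r)=\area\{w\in\D:\kappa_f(w)<r\},\qquad a(r)=\sup_{f\in\Sc}a_f(r).
\]
By the distortion theorem, $\kappa_f$ changes by a bounded factor over a bounded hyperbolic distance, and
\begin{equation}\label{eq:distortion}
 \kappa_f(w)\ge(1-|w|)^2/4.
\end{equation}
Together with the example $f(w)=w$, this gives $\pi\min\{r,1\}\le a(r)\le4\pi\sqrt r$. The next two lemmas adapt to $a(r)$ the submultiplicativity and root-transform arguments used for integral means by Carleson and Jones~\cite{CJ} and Makarov~\cite{Mak}.

\begin{lemma}[Submultiplicativity]\label{lem:submult}
There is $\tau_0\in[1/2,1]$ such that $a(r)\ge cr^{\tau_0}$ for $0<r<1$, and $a(r)\le C_tr^t$ for all $r>0$ whenever $0<t<\tau_0$.
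\end{lemma}
\begin{proof}
Fix $f\in\Sc$ and $r,s\in(0,1)$. Let $\{\zeta_k\}$ be a maximal subset of $\{\kappa_f=r\}$ that is $1$-separated in the hyperbolic metric. The hyperbolic disks of radius $1/2$ about these points are disjoint and lie in $\{\kappa_f<Cr\}$. Hence
\[
 \sum_k(1-|\zeta_k|)^2\le Ca(Cr).
\]
If $\kappa_f(w)<rs$, then $[0,w]$ meets $\{\kappa_f=r\}$, since $\kappa_f(0)=1$. Thus $|w-\zeta_k|\le C(1-|\zeta_k|)$ for some $k$. Put
\[
 T_k(v)=\frac{v+\zeta_k}{1+\overline{\zeta_k}v},\qquad f_k=\frac{f\circ T_k-f(\zeta_k)}{(f\circ T_k)'(0)}\in\Sc.
\]
At $v=T_k^{-1}(w)$ we have $\kappa_{f_k}(v)=\kappa_f(w)/r<s$ and
\[
 |T_k'(v)|=\frac{|1-\overline{\zeta_k}w|^2}{1-|\zeta_k|^2}\le C(1-|\zeta_k|).
\]
The points $w$ assigned to $k$ therefore fill an area at most $C(1-|\zeta_k|)^2a(s)$. Summing over $k$ gives $a(rs)\le C_1a(C_1r)a(s)$ with an absolute $C_1\ge1$. The same inequality holds for $1\le s\le C_1$, where $a(s)=\pi$.

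Consequently $b(r)=C_1a(C_1r)$ is monotone and satisfies $b(rs)\le b(r)b(s)$ for $r,s\in(0,1)$. By Fekete's lemma, $\log b(r)/\log r$ tends to a limit $\tau_0$ as $r\to0$, and $b(r)\ge r^{\tau_0}$ on $(0,1)$. The bounds following~\eqref{eq:distortion} place $\tau_0$ in $[1/2,1]$.
\end{proof}

\begin{lemma}[Density of near-extremal maps]\label{lem:dense}
Let $\mathcal U\subset\Sc$ be open and nonempty. For every sufficiently small $r$ there is $F\in\mathcal U$ with $a_F(r)\ge c_{\mathcal U}r^{\tau_0}$.
\end{lemma}
\begin{proof}
Choose $f\in\Sc$ with $a_f(r)\ge cr^{\tau_0}$. We first pass to a bounded map. Since $f(\D)$ is simply connected, the Schwarz lemma shows that $f$ omits a value of modulus $1$ and a value of modulus $3$. For one of them, say $v$, we have $|f-v|\ge1$ on a set $E\subset\{\kappa_f<r\}$ of area at least $a_f(r)/2$.

The function $q=\sqrt{1-f/v}$, with $q(0)=1$, is univalent and has $|q'(0)|\ge1/6$. It covers $D(1,1/24)$. As $q^2$ is injective and does not vanish, $q$ omits $D(-1,1/24)$. Thus a suitable rotation $\phi$ of $(1-q)/(49(1+q))$ maps $\D$ univalently into $\D$, with
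\[
 \phi(0)=0,\qquad\phi'(0)\ge c,\qquad|\phi'|\le C|f'|\text{ on }E.
\]
The growth theorem and the Schwarz lemma give $c\le|\phi(w)/w|\le1$.

The root transform $\phi_m(w)=w(\phi(w^m)/w^m)^{1/m}$ is a univalent self-map of $\D$ with $\phi_m'(0)\ge c^{1/m}$. It therefore tends to the identity as $m\to\infty$, locally uniformly and at a rate independent of $\phi$. Moreover,
\[
 |\phi_m'(w)|=|\phi'(w^m)|\,|w/\phi_m(w)|^{m-1}\le C|\phi'(w^m)|.
\]
Hence $(1-|w|^2)|\phi_m'(w)|\le Cr$ on $\{w:w^m\in E\}$, a set of area at least $\area(E)/m$.

Take $f_0\in\mathcal U$. We can fix $\varrho<1$ and then $m$, both independent of $\phi$, so that
\[
 F=\frac{f_0(\varrho\phi_m)}{\varrho\,\phi_m'(0)}\in\mathcal U.
\]
Since $f_0'$ is bounded on $\varrho\D$, we obtain $a_F(C_{\mathcal U}r)\ge cr^{\tau_0}/m$. Rescaling $r$ finishes the proof.
\end{proof}

\begin{proposition}[Identification of the exponent]\label{prop:tau}
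We have $\tau_0=\tau$.
\end{proposition}
\begin{proof}
Let $0<t<\tau_0$. Lemma~\ref{lem:submult} gives $\iint_\D\kappa_f^{-t}<\infty$ for every $f\in\Sc$. The means $M(s)=\int|f'(se^{i\theta})|^{-t}d\theta$ are nondecreasing, so integration over $s<|w|<1$ shows that $M(s)(1-s)^{1-t}$ is bounded. Thus $B(-t)\le1-t$.

Let $t>\tau_0$. For each $N$, the set of $f$ such that $a_f(r)>Nr^t$ for some $r$ is open by Fatou's lemma and dense by Lemma~\ref{lem:dense}. By Baire's theorem some $f$ lies in all these sets, and then $\iint_\D\kappa_f^{-t}=\infty$. This excludes $B(-t)<1-t$. Continuity of $B$ now gives $B(-\tau_0)=1-\tau_0$.
\end{proof}

To pass from maps to continua, put
\[
 \psi=1/f,\qquad K^f=\widehat\C\setminus\psi(\D)\qquad(f\in\Sc).
\]
Then $K^f$ is a continuum of capacity one with $0\in K^f\subset\overline{D(0,4)}$. Every continuum of capacity one that contains $0$ and has connected complement arises in this way. The Green function with pole at infinity satisfies $g(\psi(w))=\log(1/|w|)$, and
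\begin{equation}\label{eq:psi}
 (1-|w|^2)|\psi'(w)|=\kappa_f(w)|\psi(w)|^2.
\end{equation}
The next estimate compares an increment of capacity with an area in the disk. Comparisons of this type are due to Rohde and Wong~\cite{RW}; we give a direct proof of the form we need.

\begin{proposition}[Capacity of a neighborhood]\label{prop:nbhd}
If $K$ is a continuum of capacity one and $0<t<\tau$, then $\log\cp(K_r)\le C_tr^t$ for all $r>0$.
\end{proposition}
\begin{proof}
For $r\ge1/4$ this follows from $\cp(K_r)\le4+r$. Let $r<1/4$. Filling in the holes of $K$, we may assume that its complement is connected. Let $G(z,\zeta)$ be the Green function of $\widehat\C\setminus K$, and let $g=G(\infty,\cdot)$. The equilibrium measure $\omega$ of $K_r$ is the harmonic measure at infinity of its exterior. It is carried by $\{d=r\}$, where $d=\dist(\cdot,K)$. We have
\[
 \log\cp(K_r)=\int g\,d\omega,\qquad\int G(z,\zeta)\,d\omega(z)\le g(\zeta),
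\]
the second relation by superharmonicity of $G(\cdot,\zeta)$.

Put $S=\{r/2\le d\le3r/2\}$. If $d(z)=r$, comparison with the disk $D(z,r)$ gives $G(z,\cdot)\ge\log2$ on $D(z,r/2)\subset S$. By the mean value property,
\[
 g(z)\le\frac4{\pi r^2\log2}\iint_Sg(\zeta)G(z,\zeta)\,dA(\zeta).
\]
Integration against $\omega$ yields
\begin{equation}\label{eq:cap-area}
 \log\cp(K_r)\le\frac2{r^2}\iint_Sg^2\,dA.
\end{equation}

The diameter of $K$ is at least $2$, so there are two points of $K$ such that each point of $S$ is at distance at least $1$ from one of them. Treat the two resulting parts of $S$ separately. After a translation, $K=K^f$ and $|z|\ge1$ on the part under consideration.

For $\zeta\in K$ we have $1/(\psi-\zeta)\in\Sc$, so the growth theorem gives $d(\psi(w))\ge(1-|w|)^2/|w|$. Hence $|w|>1/2$ when $\psi(w)\in S$. Koebe's theorem on $D(w,1-|w|)$ then gives $(1-|w|)|\psi'(w)|\le4d(\psi(w))\le6r$. It follows that $g(\psi(w))|\psi'(w)|\le12r$ and, by~\eqref{eq:psi}, that $\kappa_f(w)<12r$. Changing variables in~\eqref{eq:cap-area}, we find $\log\cp(K_r)\le Ca(12r)$. Lemma~\ref{lem:submult} and Proposition~\ref{prop:tau} complete the proof.
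\end{proof}

\section{Lifting the potential by attaching slits}\label{sec:slits}
On a set of capacity one, the potential of any probability measure has mean zero against the equilibrium measure. We now construct measures for which the negative part of the potential is confined to very small, separated sets.

\begin{proposition}[Slits with masses at their tips]\label{prop:slits}
Let $r>0$ be smaller than a suitable absolute constant, and let $f\in\Sc$ satisfy $a_f(r)\ge r^2$. There are $F\in\Sc$ and a probability measure $\mu$ on $\partial K^F$ such that every disk of radius $Cr$ contains a point at which
\begin{equation}\label{eq:lift}
 U^\mu\ge\frac{c\,a_f(r)}{\log(1/r)}.
\end{equation}
Moreover, $F=f\circ\chi/\chi'(0)$, where $\chi$ is a univalent self-map of $\D$ with $\chi(0)=0$ and $\chi'(0)\ge1-C\sqrt r$.
\end{proposition}
\begin{proof}
Write $w=e^{-x+i\theta}$, $A=a_f(r)$, and $L=\log(1/r)$. Let $M$ be a large absolute constant, fixed below.

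\emph{Selecting the tips.}
By~\eqref{eq:distortion}, the set $\{\kappa_f<r\}$ lies in $x\le3\sqrt r$. Its part in $x<A/(4\pi)$ has area at most $A/2$. Since $A\ge r^2$, the remainder is covered by $O(L)$ rings $h\le x\le2h$ with $h\le3\sqrt r$. One of them meets the set in area at least $cA/L$. The arguments of the points in this intersection form a set of measure at least $cA/(Lh)$. Let $\theta_1,\dots,\theta_N$ be a maximal subset that is $Mh$-separated modulo $2\pi$, and put $w_j=e^{-h+i\theta_j}$. Then
\begin{equation}\label{eq:count}
 \frac{cA}{ML}\le Nh^2\le C\sqrt r,\qquad\kappa_f(w_j)\le Cr.
\end{equation}

\emph{The gain in potential.}
Define
\[
 G_j(w)=\log\left|\frac{1-\overline{w_j}w}{w-w_j}\right|,\qquad
 D_j=\{G_j>1/10\},\qquad
 v(w)=\log\frac1{|w|}-\frac h3\sum_{j=1}^NG_j(w).
\]
The $D_j$ are hyperbolic disks of a fixed radius and have Euclidean diameter at most $Ch$. They are disjoint when $M$ is large, and they lie in $|w|>1/2$, where $|\psi|\le5$. By~\eqref{eq:psi} and~\eqref{eq:count}, each $\psi(D_j)$ has diameter at most $Cr$.

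We claim that $v\ge0$ outside $\bigcup_jD_j$. Let $\varphi_j\in[-\pi,\pi]$ represent $\theta-\theta_j$, and put $\cos^+=\max\{\cos,0\}$. A direct computation gives
\[
 \frac{1-e^{-2G_j}}2=\frac{\sinh x\sinh h}{\cosh(x+h)-\cos\varphi_j}
 \le\frac{x\sinh h}{\cosh h-\cos^+\varphi_j}.
\]
The inequality uses $\cosh(x+h)-\cos\varphi_j\ge\cosh x\,(\cosh h-\cos^+\varphi_j)$ and $\tanh x\le x$. Outside $D_j$, the function $G_j$ is at most $e^{1/5}$ times the left side. For the index with least $|\varphi_j|$, the right side is at most $x\coth(h/2)$. The $k$th remaining index on either side has $|\varphi_j|\ge(k-\frac12)Mh$, and $1-\cos^+\varphi\ge\varphi^2/\pi^2$. Therefore
\[
 \frac h3\sum_jG_j\le e^{1/5}\left(\frac23+Ch^2+\frac C{M^2}\right)x.
\]
Since $\frac23e^{1/5}<1$, the claim follows once $M$ is fixed large and $r$ is small.

Set $V=v\circ\psi^{-1}$ outside $K^f$ and $V=0$ on $K^f$. Near $K^f$ this function is continuous and nonnegative. Off $K^f$ it is subharmonic. It is therefore subharmonic in $\C$, and it is harmonic outside $\partial K^f\cup\{\psi(w_j)\}_j$. Since $G_j(0)=h$, we have $V(z)=\log|z|-Nh^2/3+o(1)$ at infinity. By the Riesz representation, $V=U^\nu-Nh^2/3$ for a probability measure $\nu$ on $\partial K^f\cup\{\psi(w_j)\}_j$. Thus
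\begin{equation}\label{eq:gain}
 U^\nu\ge Nh^2/3\qquad\text{outside }\bigcup_j\psi(D_j).
\end{equation}

\emph{The cost in capacity.}
To connect the support, consider the radial slits $I_j=[w_j,e^{i\theta_j})$. Let $\chi$ map $\D$ conformally onto $\D\setminus\bigcup_jI_j$, with $\chi(0)=0$ and $\chi'(0)>0$. Let $u$ be the bounded harmonic function in this domain with boundary values $\log(1/|w|)$, so that $u(0)=-\log\chi'(0)$. Let $u_j\ge0$ be the corresponding function for $\D\setminus I_j$. This last domain has conformal radius $4e^{-h}/(1+e^{-h})^2=\cosh^{-2}(h/2)$ at the origin. The maximum principle gives $u\le\sum_ju_j$, and hence
\begin{equation}\label{eq:cost}
 -\log\chi'(0)\le2N\log\cosh(h/2)\le Nh^2/4.
\end{equation}
In particular $\chi'(0)\ge1-C\sqrt r$.

Put $F=f\circ\chi/\chi'(0)$. Then $K^F$ is the image of $K^f\cup\bigcup_j\psi(I_j)$ under the dilation $z\mapsto\chi'(0)z$. Let $\mu$ be the image of $\nu$ under the same dilation. It is supported on $\partial K^F$, because the slit disk is dense in $\D$. By~\eqref{eq:gain} and~\eqref{eq:cost},
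\[
 U^\mu\ge Nh^2\left(\frac13-\frac14\right)=\frac{Nh^2}{12}
\]
outside a disjoint union of open sets of diameter at most $Cr$. A disk of larger diameter is connected and so cannot be covered by these sets. Together with~\eqref{eq:count}, this proves~\eqref{eq:lift}.
\end{proof}

Independent sampling from $\mu$ would perturb the potential by about $n^{-1/2}$, which is too much. We instead apply the pairwise randomized rounding of Srinivasan~\cite{Sri} along the dyadic tree.

\begin{lemma}[Rounding to a polynomial]\label{lem:round}
There is an absolute constant $C_0$ with the following property. Let $n\ge3$ and $n^{-2}\le r\le1$, and let $\mu$ be a probability measure on $\overline{D(0,4)}$. Suppose that every disk of radius $r$ contains a point at which $U^\mu\ge C_0(\log n)^2/n$. Then $R_n(\supp\mu)\le3r$.
\end{lemma}
\begin{proof}
Choose a set $Z\subset D(0,6)$ of at most $Cn^4$ such points, so that every point of $D(0,5)$ is within $2r$ of $Z$. For $z\in Z$, put $\ell_z(\zeta)=\log\max\{|z-\zeta|,r\}$.

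Subdivide $[-8,8)^2$ dyadically, and stop at the first generation with side at most $n^{-3}$. There are $O(\log n)$ generations. In each smallest square of positive mass, move the mass of $n\mu$ to one point of $\supp\mu$ in that square. Since $\ell_z$ has Lipschitz constant $1/r$, its integral changes by at most $2$.

Now process the squares from small to large. When a square $Q$ is reached, each of its four children contains at most one nonintegral mass. As long as $Q$ contains two such masses $m,m'$, replace them by $m+\xi$ and $m'-\xi$. The random variable $\xi$ takes two values: the least positive and the greatest negative number for which one of the new masses is an integer. The probabilities are chosen so that $\xi$ has conditional mean zero. Then $|\xi|\le1$, the masses remain nonnegative, and $Q$ requires at most three steps. We add idle steps so that it takes exactly three. At the end all masses are integers, since their sum is $n$. They are the multiplicities of the zeros of some $p\in\Pn(\supp\mu)$.

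For fixed $z$, the integral of $\ell_z$ is a martingale during this process. A step in $Q$ changes it by at most the oscillation of $\ell_z$ on $Q$. In the generation of side $s$, there are $O(1)$ squares within distance $s$ of $z$, and on each the oscillation is $O(\log n)$. On any other square it is at most $Cs/\dist(z,Q)$, and the squares of these numbers sum to $O(\log n)$. The sum of the squared bounds over all steps is therefore $O(\log^3n)$. By Azuma's inequality and a union bound over $Z$, there is an outcome in which all these integrals change by at most $C\log^2n$.

For that outcome, the mean of $\log|p|$ on the circle $|\zeta-z|=r$ equals
\[
 \sum_j\ell_z(z_j)\ge nU^\mu(z)-2-C\log^2n\ge0\qquad(z\in Z),
\]
provided that $C_0$ is large. Every point of $D(0,5)$ is thus within $3r$ of a point at which $|p|\ge1$. Since $\Om_p\subset D(0,5)$, we have $\rho(p)\le3r$.
\end{proof}

\section{The sharp exponent}\label{sec:exponent}
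\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The lower bound.}
Let $K$ be a continuum of capacity $1-\eta$, and let $0<t<\tau$. Rescaling Proposition~\ref{prop:nbhd} gives $\log\cp(K_r)\le-\eta+C_tr^t$ for all $r>0$. Lemma~\ref{lem:average} then gives $\En_K(y)\le-\eta+C_t'y^t$. Choose $y=(\delta/C_t')^{1/t}$. Then $n\En_K(y)\le1$, and~\eqref{eq:energy} yields $R_n(K)\ge y/e$. Taking $1/t=\gamma+\varepsilon$ proves the lower bound in~(i).

\emph{The upper bound.}
The polynomial $z^n$ shows that $R(n,\eta)\le1$, so we may assume that $\delta$ is small. Put $L=\log(1/\delta)$ and $r=(\Lambda\delta L^3)^\gamma$, where $\Lambda$ is a large absolute constant. Since $\gamma\le2$, we have $r\ge\delta^2\ge n^{-2}$ and $\log(1/r)\le2L$.

By Lemma~\ref{lem:submult} and Proposition~\ref{prop:tau}, some $f\in\Sc$ has $a_f(r)\ge cr^\tau\ge r^2$. Proposition~\ref{prop:slits} supplies a probability measure on a continuum of capacity one whose potential is at least $c\Lambda\delta L^2$ somewhere in each disk of radius $Cr$. Dilate the continuum and the measure by the factor $1-\eta$. This lowers the potential by at most $2\delta$. Also $(\log n)^2/n\le\delta L^2$, because $n\ge1/\delta$. For large $\Lambda$, Lemma~\ref{lem:round} applies with radius $Cr$ and gives $R(n,\eta)\le3Cr$. This proves~(i).

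\emph{A single continuum.}
Let $\mathcal G_N$ be the set of $f\in\Sc$ such that $R_n(\partial K^f)<n^{-\gamma+1/N}$ for some $n\ge N$.

This set is open. Indeed, if $f_k\to f$, then each point of $\partial K^f$ is a limit of points of $\partial K^{f_k}$, by Carath\'eodory's kernel theorem. Moreover $\rho$ is upper semicontinuous as a function of the zeros: a limit of inscribed disks is a disk on which $|p|\le1$, and hence $|p|<1$ by the maximum principle.

It is also dense. Given a nonempty open set $\mathcal U$, choose a nonempty open set $\mathcal U'$ whose closure lies in $\mathcal U$. For large $n$ put $r=((\log n)^4/n)^\gamma$. Lemma~\ref{lem:dense} gives $f\in\mathcal U'$ with $a_f(r)\ge c_{\mathcal U'}r^\tau$. Let $F$, $\chi$, and $\mu$ be given by Proposition~\ref{prop:slits}. As $n\to\infty$ we have $\chi'(0)\to1$, so $\chi$ tends to the identity. By compactness of $\Sc$, eventually $F\in\mathcal U$. The right side of~\eqref{eq:lift} is at least a constant times $(\log n)^3/n$, so Lemma~\ref{lem:round} gives $R_n(\partial K^F)\le Cr$. Hence $F\in\mathcal G_N$ for large $n$.

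By Baire's theorem, some $f$ belongs to every $\mathcal G_N$. For $K=K^f$, the lower limit in~(ii) is at most $-\gamma$. It is at least $-\gamma$ by~(i).
\end{proof}

\section{The sharp asymptotic constant for the interval}\label{sec:interval}
The rounding error in Lemma~\ref{lem:round} is too large for Theorem~\ref{thm:interval}. We use~\eqref{eq:height} and explicit comparison functions instead. The first lemma measures the effect of the gaps between zeros.

\begin{lemma}[Growth between real zeros]\label{lem:gap}
Let $p$ be monic with real zeros and $\rho(p)\le y$. If $d(x)$ is the distance from $x\in\R$ to the nearest zero, then
\[
 |p(x+iy)|\ge\max\{1,\ d(x)/(3y)\}.
\]
\end{lemma}
\begin{proof}
By~\eqref{eq:height} we may assume that $d(x)>3y$. Suppose that $x$ lies between consecutive zeros $a<b$. The function
\[
 u(t)=\log|p(t+iy)|-\log|t-a+iy|-\log|t-b+iy|
\]
is concave on $[a+y,b-y]$, since $\log|t-x_j+iy|$ is concave where $|t-x_j|\ge y$. At both endpoints~\eqref{eq:height} gives $u\ge-\log(\sqrt2\,y(b-a))$. Consequently
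\[
 |p(x+iy)|\ge\frac{(x-a)(b-x)}{\sqrt2\,y(b-a)}\ge\frac{d(x)}{3y}.
\]
If $x$ lies to the right of the largest zero $a$, then $|p(t+iy)|/|t-a+iy|$ is nondecreasing for $t\ge a$, and so $|p(x+iy)|\ge d(x)/y$. The remaining case is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interval}]
Fix $\alpha>0$, $0<\varepsilon<1/8$, and $0<\lambda\le2$. For large $n$ put
\[
 y=\alpha\,\frac{\log\log n}{n\log n},\qquad\beta=1-2\sqrt{y/\varepsilon}.
\]
Note that $ny\to0$ and $\log(1/(ny))\sim\log\log n$. We use the coordinates
\[
 z=w+1/w,\qquad w=e^{-h+i\theta},\qquad
 \Re z=2\cosh h\cos\theta,\qquad|\Im z|=2\sinh h\,|\sin\theta|,
\]
with $h\ge0$.

\emph{The comparison function.}
Write $(1-\zeta)^{-1/2}=\sum_kc_k\zeta^k$, so that $\sum_{k+l=m}c_kc_l=1$ and $c_k^2\sim1/(\pi k)$. Define
\[
 H(w)=\lambda y\sum_{k,l\ge0}c_kc_l\beta^{k+l}w^{2|k-l|}\qquad(|w|<\beta^{-1/2}).
\]
This function has real coefficients, and $\Re H(e^{i\theta})=\lambda y/|1-\beta e^{2i\theta}|$. On the closed unit disk,
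\[
 |wH'(w)|\le2\lambda y\sum_mm\beta^m\le\frac{4y}{(1-\beta)^2}=\varepsilon.
\]
Integrating along a radius gives
\begin{equation}\label{eq:H}
 \left|\Re H(w)-\frac{\lambda y}{\sqrt{(1-\beta)^2+4\beta\sin^2\theta}}\right|\le\varepsilon h.
\end{equation}
At the origin,
\begin{equation}\label{eq:H0}
 nH(0)=\lambda ny\sum_kc_k^2\beta^{2k}\sim\frac{\lambda ny}\pi\log\frac1{1-\beta}\sim\frac{\lambda\alpha}{2\pi}\log\log n.
\end{equation}

\emph{The upper bound.}
Let $\alpha>2\pi$, and take $\lambda=1-2\varepsilon$ with $\varepsilon$ so small that $\lambda\alpha>2\pi$. On the lines $|\Im z|=y$, the fraction in~\eqref{eq:H} is at most
\[
 \lambda\min\{\beta^{-1/2}\sinh h,\ \sqrt y\}\le(\lambda+o(1))h,
\]
uniformly in $z$. Hence $\Re H(w)\le h$ on these lines for large $n$.

Put $q=\exp(n(H(0)-H))$, and let $q_n$ be its Taylor polynomial of degree at most $n$. On $|w|\le\varrho:=\beta^{-1/4}$ we have $|H|\le y/(1-\sqrt\beta)\le\sqrt{\varepsilon y}$, and $\log\varrho\ge\frac12\sqrt{y/\varepsilon}$. Cauchy's estimates show that on the closed unit disk
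\[
 \frac{|q-q_n|}{|q|}\le\frac{e^{4n\sqrt{\varepsilon y}}\varrho^{-n}}{\varrho-1}
 \le2\sqrt{\varepsilon/y}\,\exp\bigl(-(\tfrac12-4\varepsilon)\,n\sqrt{y/\varepsilon}\,\bigr)\longrightarrow0.
\]
Thus $|q_n|\ge|q|/2$ there for large $n$. Following the Bernstein--Szeg\H o construction~\cite[Section~2.6]{Sze}, define $p$ by
\[
 p(w+1/w)=w^{-n}q_n(w)+w^nq_n(1/w)=w^{-n}q_n(w)\bigl(1+w^nb(w)\bigr),
\]
where $b(w)=w^nq_n(1/w)/q_n(w)$. Since $q_n(0)=1$, the polynomial $p$ is monic of degree $n$. The function $b$ is holomorphic on the closed disk and unimodular on the circle, so $|b|\le1$. Hence $p(w+1/w)\ne0$ for $0<|w|<1$, which means that $p\in\Pn([-2,2])$.

On $|\Im z|=y$ we have $\sinh h\ge y/2$, and so $h\ge y/3$. It follows that
\[
 |p(z)|\ge\tfrac12e^{n(h+H(0)-\Re H(w))}(1-e^{-nh})\ge\frac{ny}8\,e^{nH(0)}.
\]
By~\eqref{eq:H0} the right side tends to infinity. Therefore~\eqref{eq:height} gives $R_n([-2,2])\le y$ for large $n$.

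\emph{The lower bound.}
Let $\alpha<2\pi$, and take $\lambda=1+2\varepsilon$ with $\varepsilon$ so small that $\lambda\alpha<2\pi$. Suppose that for arbitrarily large $n$ some $p\in\Pn([-2,2])$ has $\rho(p)\le y$.

Put $s=1+y/\varepsilon^3$. Let $\nu$ be the image, under $t\mapsto2s\cos t$, of the probability measure
\[
 \bigl(1+\Re(e^{it}H'(e^{it}))\bigr)\frac{dt}{2\pi}\qquad(0\le t<2\pi).
\]
The expansion $\log|z-2\cos t|=h-\Re\sum_{k\ge1}\frac2kw^k\cos kt$ gives
\begin{equation}\label{eq:test-potential}
 U^\nu(sz)=\log s+h+H(0)-\Re H(w).
\end{equation}
Take $z=(a-iy)/s$ with $a\in[-2,2]$. Then $|\cos\theta|\le1/s$, so
\[
 \sin^2\theta\ge1-s^{-2}\ge y/\varepsilon^3,\qquad(1-\beta)^2\le4\varepsilon^2\sin^2\theta.
\]
Also $y/(2|\sin\theta|)=s\sinh h\ge h$. By~\eqref{eq:H},
\[
 \Re H(w)\ge\left(\frac{1+2\varepsilon}{\sqrt{1+\varepsilon^2}}-\varepsilon\right)h\ge h.
\]
Thus~\eqref{eq:test-potential} gives $U^\nu(a-iy)\le\log s+H(0)$. Summing over the zeros $a$ of $p$ and using~\eqref{eq:H0}, we obtain
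\begin{equation}\label{eq:mean-upper}
 \int\log|p(x+iy)|\,d\nu(x)\le n\log s+nH(0)=\left(\frac{\lambda\alpha}{2\pi}+o(1)\right)\log\log n.
\end{equation}

On the other hand, the set where $d(x)<1/(n\log\log n)$ has length at most $2/\log\log n$. Its $\nu$-measure tends to zero, since $\nu$ is at most twice the arcsine measure of $[-2s,2s]$. The integrand in~\eqref{eq:mean-upper} is nonnegative, and off this set Lemma~\ref{lem:gap} bounds it below by
\[
 \log\frac1{3ny\log\log n}=(1-o(1))\log\log n.
\]
The integral is therefore at least $(1-o(1))\log\log n$. This contradicts~\eqref{eq:mean-upper}, because $\lambda\alpha<2\pi$. Hence $R_n([-2,2])\ge y$ for large $n$. Letting $\alpha$ tend to $2\pi$ from both sides proves the theorem.
\end{proof}

Both theorems rest on the same balance. Regions where harmonic measure is concentrated can carry a negative potential at little cost in inradius, and this lifts the potential everywhere else. The interval has two such regions, and the gain over $1/n$ is logarithmic. An extremal continuum has enough of them to gain a power, and the integral means spectrum counts how many there can be.

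\section*{Declarations}
\noindent\textit{Scope and outside results.}
The proofs have not been formalized and use no computation. Apart from textbook results, the only outside inputs are the bounds on $B(-1)$ quoted after Theorem~\ref{thm:main}. They serve only to locate $\gamma$, including the assertion $\gamma>1$. The preprint~\cite{OAI} is used only for the remark that $\gamma<5/4$. For a prescribed nonreal set $K$ we prove the lower bound~\eqref{eq:energy}, and we do not claim that it always has the correct order.

\end{document}
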